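\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,tikz,float}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HP}{\mathrm{HP}}

\title{A monomial basis for simple thin polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\PP$ be a simple thin polyomino with $n$ cells. We give a short, self-contained proof of the theorem of Rinaldo and Romeo that the $h$-polynomial of $K[\PP]$ is the rook polynomial of $\PP$. We write down a monomial basis of $K[\PP]$ and split it into classes, one for each placement of non-attacking rooks. The class of a placement of $k$ rooks contributes $t^k/(1-t)^{n+2}$ to the Hilbert series.
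\end{abstract}

\maketitle

\section{Introduction}
A polyomino is a connected plane figure made of unit squares. Qureshi \cite{Qu} attached to every polyomino $\PP$ a graded algebra $K[\PP]$, whose relations are the $2$-minors given by the rectangles inside $\PP$ (see Section \ref{sec:pre}). When $\PP$ is \emph{simple}, that is, without holes, this algebra is known to be a Cohen-Macaulay domain \cite{HM,HQS,QSS}.

One can also use $\PP$ as a chessboard. If $r_k$ denotes the number of placements of $k$ non-attacking rooks on it, then
\[
r_\PP(t)=\sum_{k\geq 0}r_kt^k
\]
is the \emph{rook polynomial} of $\PP$, and its degree $r(\PP)$ is the \emph{rook number}. The two points of view first met in \cite{EHQR}, where the regularity of $K[\PP]$ was shown to be $r(\PP)$ for $L$-convex polyominoes. Rinaldo and Romeo \cite[Theorem 1.1]{RR} then considered \emph{thin} polyominoes, those with no $2\times 2$ block of cells, and obtained the following

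\begin{Theorem}\label{thm:main}
If $\PP$ is a simple thin polyomino with $n$ cells and $K$ is any field, then the reduced Hilbert-Poincar\'e series of $K[\PP]$ is
\[
\HP_{K[\PP]}(t)=\frac{r_\PP(t)}{(1-t)^{n+2}}.
\]
\end{Theorem}

Their proof, which is also the one reported in the survey \cite{NQ}, is an induction through two exact sequences. It finds a place where $\PP$ can be cut and reglued, and identifies a colon ideal in terms of the reglued polyomino. It also relies on the primality and the dimension formula for simple polyominoes, and its base case is read off the resolution of a determinantal ideal. We know of no other proof in the literature that covers all simple thin polyominoes. The recent theorem of Wang and Guo \cite{WG} assumes that the minors are a Gr\"obner basis for one of two fixed orders, and this fails for the polyomino in Figure \ref{fig:ex}.

In Section \ref{sec:hilb} we prove Theorem \ref{thm:main} by a direct count. Any numbering of the cells in which each new cell is adjacent to an earlier one gives a monomial basis of $K[\PP]$, and a rook placement can be read off each basis monomial. The polyomino stays fixed throughout, and the only outside result used is Euler's formula for plane graphs. Primality and the dimension come out as consequences. In Section \ref{sec:gor} we also recover the description of the Gorenstein case given in \cite{RR}.

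Some of the ideas have precedents. The existence of a quadratic Gr\"obner basis for a simple polyomino follows from \cite{QSS} and the work of Ohsugi and Hibi \cite{OH}, and our weights are modelled on the grading by maximal edge intervals used in \cite{Qu,QSS}. Maximal chains, or facets of an initial complex, were related to rook placements for other families of polyominoes in \cite{KV,QRR,JN,DN}. What we add is a labelling of the vertices that works for every simple thin polyomino and makes both the basis and the count easy to verify.

\section{Preliminaries}\label{sec:pre}
This section fixes the terminology. A \emph{cell} is a unit square with vertices in $\ZZ^2$. A set of cells is \emph{connected} if any two of its members are joined by a sequence of members in which consecutive cells share an edge. A \emph{polyomino} $\PP$ is a finite, non-empty, connected set of cells. It is \emph{simple} if the cells outside $\PP$ form a connected set, and \emph{thin} if no four of its cells have a common vertex. (In \cite{RR} the cells are taken in the first quadrant; a polyomino that is simple there is simple in our sense.)

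The vertices and edges of $\PP$ are those of its cells, and $V(\PP)$ is the set of vertices. Let $R$ be the polynomial ring over a field $K$ with one variable for each vertex. We use the same letter for a vertex and its variable. An \emph{inner interval} is a rectangle that is a union of cells of $\PP$. If $a,b$ and $c,d$ are its pairs of opposite corners, then $ab-cd$ is an \emph{inner $2$-minor}. These minors generate an ideal $I_\PP$, and $K[\PP]=R/I_\PP$. We put $\HP_{K[\PP]}(t)=\sum_k\dim_K K[\PP]_k\,t^k$. An expression $h(t)/(1-t)^d$ of this series, with $h$ a polynomial, is \emph{reduced} if $h(1)\neq 0$.

A \emph{strip} is a maximal horizontal or maximal vertical run of consecutive cells of $\PP$. Runs of one cell are allowed, and horizontal and vertical strips always count as different, so each cell lies in exactly two strips. A \emph{rook placement} is a set of cells of $\PP$ with at most one cell in each strip, and $r_k$ counts the rook placements of size $k$.

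The \emph{rungs} of a strip are the edges of its cells that are perpendicular to it. A strip of $\ell$ cells has $\ell+1$ rungs, and each edge of $\PP$ is a rung of exactly one strip. The vertices of a strip form two parallel \emph{sides}, and each rung joins the two sides. If $\PP$ is thin, every inner interval lies in a strip. Hence the inner $2$-minors are the binomials
\begin{equation}\label{eq:minor}
ab'-a'b,
\end{equation}
where $\{a,b\}$ and $\{a',b'\}$ are two rungs of one strip, with $a$ and $a'$ on the same side.

\section{The basis and the Hilbert series}\label{sec:hilb}
From here on $\PP$ is a simple thin polyomino with $n$ cells. We first label its strips and vertices (see Figure \ref{fig:ex}).

\begin{Definition}
Number the cells $C_1,\dots,C_n$ so that each $C_i$ with $i\geq2$ shares an edge $e_i$ with an earlier cell, and let $e_1$ be any edge of $C_1$. Let $f_i$ be the edge of $C_i$ opposite to $e_i$, and let $S_i$ be the strip through $C_i$ parallel to $e_i$. Finally, put $f_0=e_1$ and let $S_0$ be the strip through $C_1$ other than $S_1$.
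\end{Definition}

\begin{Lemma}\label{lem:tree}
The following hold.
\begin{enumerate}
\item The edges $f_0,\dots,f_n$ partition $V(\PP)$, and the vertices of $C_i$ lie in $f_0\cup\dots\cup f_i$.
\item Every strip occurs exactly once among $S_0,\dots,S_n$. The two strips through $C_i$ are $S_i$ and $S_{p(i)}$, for some $p(i)<i$.
\item The rungs of $S_j$ are the edges $f_i$ with $p(i)=j$, together with $f_0$ if $j=0$, and with the two edges of $C_j$ perpendicular to $f_j$ if $j\geq1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Suppose that $\PP$ has $s$ strips and $\nu$ vertices. Counting rungs shows that it has $2n+s$ edges. They form a connected plane graph, which has $n+1$ faces because $\PP$ is simple. Euler's formula gives $\nu=n+s+1$. Exactly $2s$ edges belong to only one cell of $\PP$, namely the end rungs of the strips. Each vertex lies on at least two of them, because by thinness some but not all of the four cells around it are in $\PP$. Hence $\nu\leq 2s$, and therefore
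\[
s\geq n+1,\qquad \nu\geq 2n+2 .
\]

(1) By induction on $i$, the vertex set $e_i\cup f_i$ of $C_i$ lies in $f_0\cup\dots\cup f_i$. So $f_0,\dots,f_n$ cover $V(\PP)$, and they are disjoint since $\nu\geq2n+2$.

(2) Let $C_j$ be the earliest cell of a strip $S$. If $j=1$, then $S$ is $S_0$ or $S_1$. If $j\geq 2$, then $e_j$ is not a rung of $S$, or else the earlier cell across $e_j$ would be in $S$; thus $S=S_j$. So every strip is listed, and only once since $s\geq n+1$. It follows that $C_j$ is the earliest cell of $S_j$ for all $j\geq 1$, whence $p(i)<i$.

(3) The cells of $S_j$ are the $C_i$ with $p(i)=j$, and $C_j$ if $j\geq1$. The edges listed are rungs of $S_j$, they are distinct by (1), and their number exceeds the number of cells by one.
\end{proof}

We call $i$ a \emph{child} of $p(i)$, and distinct children of the same index \emph{siblings}. We identify the cell $C_i$ with its index $i$. By (2), a set $\rho\subseteq\{1,\dots,n\}$ is a rook placement if and only if the pairs $\{i,p(i)\}$, $i\in\rho$, are disjoint. Equivalently, $\rho$ contains no two siblings and no index together with one of its children.

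Let $F_0$ be either side of $S_0$, and for $j\geq1$ let $F_j$ be the side of $S_j$ containing $f_j$. Write $f_i=\{u_i,v_i\}$, where $u_0\in F_0$ and $u_i\in F_{p(i)}$ for $i\geq 1$. Put $B_0=\{u_0\}$ and $B_j=\{u_j,v_j\}$ for $j\geq1$. Then (3) gives
\begin{equation}\label{eq:side}
F_j=B_j\cup\{u_i : p(i)=j\}.
\end{equation}

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=1.2]
\foreach \x/\y/\k in {0/0/1,1/0/2,1/1/3,1/-1/4,2/1/5,2/-1/6}{
 \draw (\x,\y) rectangle ++(1,1);
 \node at (\x+0.5,\y+0.5) {$C_{\k}$};}
\draw[line width=2pt] (0,0)--(0,1) (1,0)--(1,1) (2,0)--(2,1)
 (1,2)--(2,2) (1,-1)--(2,-1) (3,1)--(3,2) (3,-1)--(3,0);
\node[left] at (0,1) {$u_0$};        \node[left] at (0,0) {$v_0$};
\node[above left] at (1,1) {$u_1$};  \node[below left] at (1,0) {$v_1$};
\node[below right] at (2,1) {$u_2$}; \node[above right] at (2,0) {$v_2$};
\node[above] at (2,2) {$u_3$};       \node[above] at (1,2) {$v_3$};
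\node[below] at (2,-1) {$u_4$};      \node[below] at (1,-1) {$v_4$};
\node[right] at (3,2) {$u_5$};       \node[right] at (3,1) {$v_5$};
\node[right] at (3,-1) {$u_6$};      \node[right] at (3,0) {$v_6$};
\foreach \k/\x/\y in {0/6/2,1/5.3/1,2/6.7/1,3/6/0,4/7.4/0,5/6/-1,6/7.4/-1}
 \node[draw,circle,inner sep=2pt] (n\k) at (\x,\y) {$\k$};
\draw (n1)--(n0)--(n2)--(n3)--(n5) (n2)--(n4)--(n6);
\end{tikzpicture}
\caption{A labelled polyomino, with the edges $f_i$ in bold, and the tree joining each $i$ to $p(i)$}\label{fig:ex}
\end{figure}

\begin{Definition}
For $i\geq1$ let
\[
N_i=B_{p(i)}\cup\{u_k : p(k)=p(i),\ k<i\}
\]
be the set of vertices of $F_{p(i)}$ with index less than $i$. A monomial of $R$ is \emph{standard} if it is not divisible by any product $v_ia$ with $i\geq1$ and $a\in N_i$.
\end{Definition}

To tell standard monomials apart we need some gradings. Let $W_j$ be the union of $f_0$ and the edges $f_i$ with $p(i)\leq j$. By Lemma \ref{lem:tree}, it contains all vertices of $S_0,\dots,S_j$.

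\begin{Lemma}\label{lem:weight}
For each $j=0,\dots,n$ there is a weight $w_j\colon V(\PP)\to\ZZ$ that equals $1$ on $F_j$ and $0$ on $W_j\setminus F_j$, and makes every inner $2$-minor homogeneous.
\end{Lemma}
\begin{proof}
Call $w_j(a)-w_j(b)$ the \emph{jump} of a rung $\{a,b\}$ of $S_k$, where $a\in F_k$. By \eqref{eq:minor}, the minors of a strip are homogeneous exactly when all its rungs have the same jump. With the prescribed values on $W_j$, the rungs of $S_j$ have jump $1$. For $k<j$ the rungs of $S_k$ have jump $0$, since each of them is either $f_j$ or disjoint from $F_j$.

Now extend $w_j$ from $W_{k-1}$ to $W_k$, for $k=j+1,\dots,n$ in turn. The cell $C_k$ lies in $S_{p(k)}$, so its minor is already homogeneous. Thus the two rungs of $S_k$ in $C_k$ have the same jump $c$. Put $w_j(u_i)=c$ and $w_j(v_i)=0$ for every child $i$ of $k$. Then all rungs of $S_k$ have jump $c$.
\end{proof}

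\begin{Proposition}\label{prop:basis}
The standard monomials form a $K$-basis of $K[\PP]$.
\end{Proposition}
\begin{proof}
Order the monomials lexicographically, with $v_n>u_n>\dots>v_0>u_0$. Let $a\in N_i$, and let $\{a,b\}$ be the rung of $S_{p(i)}$ through $a$. Both $a$ and $b$ have index less than $i$, so the inner $2$-minor $v_ia-u_ib$ has leading term $v_ia$. Hence every non-standard monomial is congruent modulo $I_\PP$ to a smaller monomial, and the standard monomials span $K[\PP]$.

By Lemma \ref{lem:weight}, the ideal $I_\PP$ lies in the kernel of the $K$-algebra map
\[
\varphi\colon R\to K[z,y_0^{\pm1},\dots,y_n^{\pm1}],\qquad a\mapsto z\,y_0^{w_0(a)}\cdots y_n^{w_n(a)} .
\]
For linear independence it is therefore enough to show that distinct standard monomials $m,m'$ have distinct images. Suppose that $\varphi(m)=\varphi(m')$. Divisors of standard monomials are standard, so we may assume that $m$ and $m'$ are coprime. Since $w_0(u_0)\neq w_0(v_0)$, some variable of index $i\geq1$ divides $mm'$. Among these indices choose $i$ with $j=p(i)$ as large as possible and, subject to this, with $i$ as large as possible.

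All variables of $mm'$ then lie in $W_j\subseteq W_i$, and $F_i\cap W_j=\{u_i,v_i\}$ by \eqref{eq:side}. Comparing the weights $w_i$, we see that each of $m,m'$ is divisible by $u_i$ or $v_i$. As they are coprime, we may assume that $v_i\mid m$ and $u_i\mid m'$. Now $u_i\in F_j$, so comparing the weights $w_j$ shows that some $a\in F_j$ divides $m$. By coprimality $a\neq u_i$, and by the choice of $i$ we have $a\neq u_k$ for every sibling $k>i$. Thus $a\in N_i$ and $v_ia\mid m$, a contradiction.
\end{proof}

It remains to count the standard monomials.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For a standard monomial $m$ put
\[
\rho(m)=\{i\geq 1 : v_i\mid m,\text{ and } v_k\nmid m \text{ for every sibling } k>i\}.
\]
This set contains no two siblings. It does not contain both $i$ and $p(i)$, because $v_{p(i)}\in N_i$ when $p(i)\geq1$. So $\rho(m)$ is a rook placement.

Fix a rook placement $\rho$. A monomial $m$ is standard with $\rho(m)=\rho$ if and only if it is divisible by $\prod_{i\in\rho}v_i$ and avoids the following variables:
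\begin{itemize}
\item[(a)] each $v_k$, $k\geq1$, such that neither $k$ nor a larger sibling of $k$ is in $\rho$;
\item[(b)] the elements of $N_i$, for $i\in\rho$.
\end{itemize}
Indeed, the divisibility and (a) express that $\rho(m)=\rho$. Given this, (b) expresses that $m$ is standard, since $N_k\subseteq N_i$ for siblings $k<i$.

Let $X_\rho$ be the set of variables not excluded by (a) or (b). It contains $v_0$, and for $k=0,\dots,n$ it contains
\begin{itemize}
\item both elements of $B_k$, if $k\in\rho$;
\item no element of $B_k$, if $k$ has a child in $\rho$;
\item exactly one element of $B_k$ in all other cases: $v_k$ if $k$ has a larger sibling in $\rho$, and $u_k$ if not.
\end{itemize}
The first two cases occur $|\rho|$ times each, so $|X_\rho|=n+2$. The standard monomials $m$ with $\rho(m)=\rho$ are thus the products of $\prod_{i\in\rho}v_i$ with an arbitrary monomial in these $n+2$ variables. By Proposition \ref{prop:basis},
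\[
\HP_{K[\PP]}(t)=\sum_{\rho}\frac{t^{|\rho|}}{(1-t)^{n+2}}=\frac{r_\PP(t)}{(1-t)^{n+2}} .
\]
This expression is reduced because $r_\PP(1)>0$.
\end{proof}

\begin{Example}
In Figure \ref{fig:ex} the standard monomials are those outside the ideal
\[
v_1(u_0)+v_2(u_0,u_1)+v_3(u_2,v_2)+v_4(u_2,v_2,u_3)+v_5(u_3,v_3)+v_6(u_4,v_4).
\]
The ones that give the rook placement $\{C_1,C_4\}$ are the monomials of
\[
v_1v_4\,K[v_0,u_1,v_1,v_3,u_4,v_4,u_5,u_6].
\]
Adding the contributions of all $20$ placements gives $(1+6t+9t^2+4t^3)/(1-t)^8$.
\end{Example}

The known properties of $K[\PP]$ now follow from general facts.

\begin{Corollary}\label{cor:CM}
The algebra $K[\PP]$ is a Cohen-Macaulay domain of dimension $n+2$, multiplicity $r_\PP(1)$ and regularity $r(\PP)$.
\end{Corollary}
\begin{proof}
The proof of Proposition \ref{prop:basis} shows that $I_\PP=\ker\varphi$ is a toric ideal whose initial ideal is generated by the squarefree monomials $v_ia$. A homogeneous toric ideal with a squarefree initial ideal defines a normal semigroup ring \cite[Proposition 13.15]{Stu}, and normal affine semigroup rings are Cohen-Macaulay \cite{Ho}. The invariants are read off Theorem \ref{thm:main}, since the regularity of a Cohen-Macaulay standard graded algebra is the degree of its $h$-polynomial.
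\end{proof}

\section{The Gorenstein case}\label{sec:gor}
For completeness we deduce the second result of Rinaldo and Romeo \cite[Theorem 4.2]{RR}. The counting argument is essentially theirs, restated for the tree $T$ on $\{0,\dots,n\}$ with edges $\{i,p(i)\}$. The vertices of $T$ correspond to the strips, its edges to the cells, and its matchings to the rook placements.

\begin{Definition}[\cite{RR}]
A cell lying in only one maximal inner interval is called \emph{single}. The \emph{$S$-property} requires each maximal inner interval to contain exactly one single cell.
\end{Definition}

For $n\geq2$, the maximal inner intervals are the vertices of $T$ that are not leaves, and the single cells are the pendant edges. So the $S$-property says that the pendant edges form a perfect matching of $T$. For $n=1$ both conditions hold.

\begin{Theorem}
The algebra $K[\PP]$ of a simple thin polyomino $\PP$ is Gorenstein if and only if $\PP$ has the $S$-property.
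\end{Theorem}
\begin{proof}
A standard graded Cohen-Macaulay domain is Gorenstein if and only if its $h$-polynomial is palindromic \cite[Theorem 4.4]{St}. By Theorem \ref{thm:main} and Corollary \ref{cor:CM}, we must decide when $r_\PP(t)$ is palindromic. Put $r=r(\PP)$.

Suppose that the pendant edges form a perfect matching. Group the matchings according to their non-pendant edges. A group with $k$ such edges contributes $t^k(1+t)^{r-2k}$, so $r_\PP(t)$ is palindromic.

Conversely, let $r_\PP(t)$ be palindromic. Then $T$ has one matching $M$ of size $r$ and $n$ matchings of size $r-1$. The matching $M$ is perfect, since otherwise an edge at an uncovered vertex could be exchanged for an edge of $M$. Each edge $e$ of $T$ gives a different matching of size $r-1$: remove $e$ from $M$ if $e\in M$, and otherwise insert $e$ in place of the two edges of $M$ that it meets. If some edge of $M$ were not pendant, we could choose a further edge at each of its ends and insert these two in place of the three edges of $M$ that they meet. This would be an $(n+1)$-st matching of size $r-1$. So $M$ consists of pendant edges, and being perfect it contains all of them.
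\end{proof}

Rinaldo and Romeo conjecture that the $h$-polynomial equals the rook polynomial for thin polyominoes with holes as well \cite[Conjecture 4.5]{RR}. In our proof the absence of holes enters only through Lemma \ref{lem:tree}. This suggests the following

\begin{Question}
For a thin polyomino $\PP$ with holes, does $K[\PP]$ still have a monomial basis that splits into classes indexed by the rook placements, as in the proof of Theorem \ref{thm:main}?
\end{Question}

\end{document}
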